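# Quantum dot micropillar cavities with unbounded radiative quality factors at fixed mode volume

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that radiation loss sets no limit on the quality factor of a straight, air-clad micropillar, even when the mode volume is held fixed. For explicit ranges of diameters, we construct a graded layer sequence for which the vectorial Maxwell equations have an exactly lossless, finite-energy mode of the fundamental HE₁₁ type. Cutting the pillar to a height $2L$ gives $Q\ge c\exp[(\eta L)^\theta]$, where $\theta<1$ is arbitrary and $c,\eta>0$ are constants, while the mode volume converges. The range of $\theta$ is optimal, because no layer sequence supports a lossless mode with exponential tails. The results are analytical and assume smooth sidewalls. They do not constitute a new measured record.

## 1. Introduction

Micropillars etched from a stack of distributed Bragg reflectors (DBRs) are a standard platform for coupling a single quantum dot (QD) to light. The mirrors confine the photon vertically, and the sidewall confines it laterally. The storage time is set by the quality factor $Q$ and the vacuum field by the mode volume $V$. The Purcell effect scales with $Q/V$, and the ratio of coupling strength to cavity loss scales with $Q/\sqrt V$. Single-photon sources and spin-photon interfaces therefore benefit from any way of raising $Q$ at constant $V$.

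Schneider et al. measured $Q=268{,}000$ in a GaAs/AlAs pillar of 6 µm diameter, and about 25,000 at 1.8 µm [1]. We know of no higher measured value for such pillars, although open QD cavities have reached about $10^6$ [2]. Even a flawless pillar radiates, since the guided modes of its layers do not match [3]. Tapered mirrors reduce this loss. Computed values reach $3\times10^5$ in submicron GaAs/AlAs pillars [4], $3\times10^6$ in TiO₂/SiO₂ pillars [5], and more than $10^9$ in nanobeams [6]. Interference can cancel a single loss channel, but the remaining channels keep $Q$ finite [7].

Two earlier works come closest to removing the loss entirely. Watts et al. obtained arbitrary $Q$ at bounded $V$ by exact mode matching [8]. Their three-dimensional cavity needs a cladding that is layered in step with the core, and it uses an azimuthally polarized mode that vanishes on the axis. Englund et al. observed that a field without Fourier components in the light cone would not radiate, and used such target fields for approximate inverse design [9]. Neither work gives a lossless dipole mode in a pillar surrounded by air.

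Here we prove that such a mode exists, and that the vertical composition profile alone can produce it. One real function of height has to cancel two polarizations at every emission angle. This is possible because the two quadratures of an index grating convert the guided standing wave into transverse and longitudinal dipoles, respectively. The proof builds on the slowly decaying oscillatory potentials of von Neumann and Wigner [10], on non-radiating sources [11], and on the fixed-point method used to cancel finitely many scattering coefficients in closed waveguides [12].

## 2. Theory and Discussion

We set the speed of light and the design frequency to one, so that a pillar of diameter $d$ has radius $R=\pi d/\lambda$. Let $D$ be its cross-section. The permittivity is $\varepsilon=n^2+\delta(z)$ inside and $\varepsilon=1$ outside. The uniform rod, $\delta=0$, has permittivity $\varepsilon_0$. We assume that, for some integer $m\ge2$,

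$$j_{0,m}\le R\sqrt{n^2-1},\qquad nR\le j_{1,m},\tag{1}$$

where $j_{\ell,m}$ is the $m$-th positive zero of $J_\ell$.

As an example, take $\lambda=940$ nm and an AlGaAs alloy with $n=3.2$, between AlAs (2.92) and GaAs (3.49) [2]. Then (1) gives eight windows between 0.54 and 2.72 µm, including 0.55–0.65, 0.86–0.95 and 1.78–1.83 µm. The last of these contains the diameter used for strong coupling in [1].

**The uniform rod.** For $U=(E,H)$, Maxwell's equations read $\mathcal M_\varepsilon U=U$, where

$$\mathcal M_\varepsilon U=(i\varepsilon^{-1}\nabla\times H,\,-i\nabla\times E).$$

This operator is self-adjoint in the norm $\|U\|^2=\int\varepsilon|E|^2+|H|^2$ and commutes with $\mathcal C(E,H)=(\bar E,-\bar H)$. We work in the invariant class of $x$-polarized dipole fields, with $E_r,E_z,H_\varphi\propto\cos\varphi$ and $E_\varphi,H_r,H_z\propto\sin\varphi$.

The transform $\hat F(\beta)=\int Fe^{-i\beta z}dz$ turns $\mathcal M_{\varepsilon_0}$ into operators $M_\beta$ on the transverse plane. They are affine in $\beta$, with $\|\partial_\beta M_\beta\|\le1$. We use two standard facts [13,14].

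* The nonzero spectrum of $M_\beta$ obeys $|\omega|\ge|\beta|/n$. In $0<\omega<|\beta|$ it consists of isolated eigenvalues of finite multiplicity.
* At $\omega=1$ our class contains finitely many forward guided modes, with $n>\beta_0>\beta_1>\dots>1$, and each is simple. The fundamental HE₁₁ mode has $R\sqrt{n^2-\beta_0^2}<j_{0,1}$.

Near $\beta_j$, the eigenvalue $\omega_j(\beta)$ and a normalized eigenvector $\Phi_j(\beta)=(e_j(\beta),h_j(\beta))$ are therefore real-analytic [15]. We write

$$e_0(\beta_0)=e_+,\qquad e_\pm=e^t\pm ie^z\hat z,$$

with $e^t$ transverse and $e^t,e^z$ real. The standing wave is $\mathcal S=(1+\mathcal C)\,\Phi_0(\beta_0)e^{i\beta_0z}$. Its electric field is $S=e_+e^{i\beta_0z}+e_-e^{-i\beta_0z}$. We also put

$$\langle e,P\rangle=\int_D\bar e\cdot P,\qquad K=\langle e_+,e_-\rangle,\qquad v_g=\omega_0'(\beta_0),\qquad \mathcal A=\frac{\int\varepsilon_0|e_+|^2\,dx\,dy}{n^2|e^t(0)|^2}.$$

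**The lossless mode.** Fix $0<\theta<1$. For $0<\eta\le1$ define

$$\Lambda=(1+\eta^2z^2)^{1/2},\qquad A=e^{1-\Lambda^\theta},\qquad B=\Lambda^{\theta-1}A,\qquad \|F\|_*=\sup_{l\in\mathbb Z}\frac{\|F\|_{L^2(l<z<l+1)}}{B(l)}.$$

The $L^2$ norm includes the transverse coordinates. Note that $|A^{(N)}|\le C_N\eta^NB$ for $N\ge1$. Unless stated otherwise, constants are independent of $\eta$. The mode volume is referred to a QD at the origin: $V=\int\varepsilon|E|^2/(\varepsilon|E|^2)(0)$.

**Theorem 1.** *Assume (1). There is $\eta_0>0$ such that, for each $\eta\le\eta_0$, there is a smooth real profile*

$$\delta(z)=\frac{2v_g}{K}\,\frac{A'(z)}{A(z)}\sin2\beta_0z+O(\eta^2\Lambda^{\theta-1})\tag{2}$$

*for which $\mathcal M_\varepsilon U=U$ has a finite-energy solution with $\|U-A\mathcal S\|_*\le C\eta$. Its mode volume is*

$$V=\tfrac12\mathcal A\,\big(1+O(\eta)\big)\int A^2dz.\tag{3}$$

The first term of (2) is a Bragg grating that changes sign at the QD and fades slowly with distance. The remainder cancels the radiation exactly. The proof has five steps.

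**Step 1: every loss channel can be addressed.** Let $q^2=n^2-\beta^2$, $\psi_q=J_1(qr)\cos\varphi$ and $\chi_q=J_1(qr)\sin\varphi$. For $|\beta|<n$, the regular solutions of our class in a homogeneous medium of index $n$ are spanned by

$$W^{\rm TE}=\hat z\times\nabla\chi_q,\qquad W^{\rm TM}=i\beta\nabla\psi_q+q^2\psi_q\hat z.$$

*Lemma 1. Under (1):*

*(a) $\langle W^{\rm TE},e^t\rangle\ne0$ and $\langle W^{\rm TM},e^z\hat z\rangle\neq0$ for all $|\beta|\le1$.*

*(b) $K>0$.*

*(c) For each $j\ge1$, at least one of $\langle e_j(\beta_j),e_\pm\rangle$ is nonzero.*

*Proof.* For any guided mode put $u=qR$ and $w=R\sqrt{\beta^2-1}$. Up to normalization, its components in the core are [13]

$$e^t=\beta(\nabla\psi_q+s\,\hat z\times\nabla\chi_q),\qquad e^z=-q^2\psi_q,$$

and $J_1(u)\ne0$. Let $y=uJ_1'(u)/J_1(u)$ and $y_K=wK_1'(w)/K_1(w)<-1$. Continuity of $E_\varphi$ and $\varepsilon E_r$ at the sidewall gives

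$$\frac1s=\frac{w^2y+u^2y_K}{w^2+u^2},\qquad s=\frac{n^2w^2y+u^2y_K}{n^2w^2+u^2}.$$

Both expressions are weighted means of $y$ and $y_K$. If $y\le-1$, both would lie below $-1$, although their product is one. Hence $y>-1>y_K$. The second mean puts more weight on $y$, so

$$1/s<s<y,\qquad\text{and}\qquad y<1\ \Rightarrow\ -1<s<0.\tag{4}$$

From now on, $u,y,s$ refer to HE₁₁, and $\psi_0,\chi_0$ denote its potentials, with $q_0=u/R$. Since $u<j_{0,1}$, we have $y=1-uJ_2(u)/J_1(u)<1$.

For $x=qR\ne u$ define

$$T(x)=yJ_1(x)-xJ_1'(x)=(y+1)J_1(x)-xJ_0(x).$$

Green's identities give

$$\begin{aligned}
&\int_D\psi_q\psi_0=\pi R^2J_1(u)\frac{T(x)}{x^2-u^2},\\
&\int_D\nabla\psi_q\cdot\nabla\psi_0=\int_D\nabla\chi_q\cdot\nabla\chi_0=\pi yJ_1(x)J_1(u)+q_0^2\int_D\psi_q\psi_0,\\
&\int_D\nabla\psi_q\cdot(\hat z\times\nabla\chi_0)=\int_D(\hat z\times\nabla\chi_q)\cdot\nabla\psi_0=-\pi J_1(x)J_1(u).
\end{aligned}\tag{5}$$

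(a) By (5), $\langle W^{\rm TM},e^z\hat z\rangle$ is a nonzero multiple of $T(x)$, and

$$\langle W^{\rm TE},e^t\rangle=\pi\beta_0sJ_1(u)\Big[\Big(y-\frac1s\Big)J_1(x)+\frac{u^2T(x)}{x^2-u^2}\Big].$$

For $|\beta|\le1$, condition (1) places $x$ in $[j_{0,m},j_{1,m}]$, so $x>u$. On this interval $(-1)^{m-1}J_1$ and $(-1)^mJ_0$ are nonnegative and have no common zero. Since $y+1>0$ and $y-1/s>0$, both $T$ and the bracket have the strict sign $(-1)^{m-1}$.

(b) We have $K=\int_D(|e^t|^2-|e^z|^2)$. With Bessel functions of argument $q_0r$, and using $s<0$,

$$\int_D|e^t|^2=\frac\pi2\beta_0^2q_0^2\int_0^R\big[(1-s)^2J_0^2+(1+s)^2J_2^2\big]r\,dr>\frac\pi2\beta_0^2q_0^2\int_0^RJ_0^2\,r\,dr.$$

Also $\int_D|e^z|^2=\pi q_0^4\int_0^RJ_1^2\,r\,dr$, and $\int_0^R(J_0^2-J_1^2)\,r\,dr=RJ_0(u)J_1(u)/q_0>0$. It thus suffices to show $\beta_0^2>2q_0^2$, which is $n^2R^2>3u^2$. This holds because $n^2R^2>j_{0,2}^2>30$, while $3u^2<18$.

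(c) The two overlaps are $\int_D(e_j^t\cdot e^t\pm e_j^ze^z)$. If both vanish, then each of the two integrals vanishes. The longitudinal one gives $T(u_j)=0$, that is, $y_j=y<1$. By (4), $-1<s_j<0$. By (5), the transverse integral is then a nonzero multiple of

$$(1+ss_j)y-s-s_j>(1+ss_j)s-s-s_j=s_j(s^2-1)>0.$$

This is a contradiction. ∎

**Step 2: filters that preserve the tails.** Fix $\rho\in(\theta,1)$. We call a symbol $\mu(\beta)$, possibly operator-valued, *admissible* if $\sup_\beta\|\partial_\beta^N\mu\|\le C^{N+1}(N!)^{1/\rho}$ for all $N\ge0$. Since $\rho<1$, compactly supported admissible cutoffs exist. Their products with functions real-analytic near the support are also admissible.

*Lemma 2. A Fourier multiplier $\mathsf T$ with admissible symbol is bounded in $\|\cdot\|_*$, uniformly in $\eta$.*

*Proof.* The $N$-fold commutator of $z$ with $\mathsf T$ has norm $\sup\|\partial^N\mu\|$. Let $I$ and $I'$ be unit intervals, with $I$ a distance $\ell>0$ to the right of $I'$. On operators $X:L^2(I')\to L^2(I)$, the map $X\mapsto zX-Xz$ has the inverse $X\mapsto\int_0^\infty e^{-tz}Xe^{tz}dt$, of norm at most $1/\ell$. The reversed order is analogous. Therefore

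$$\|1_I\mathsf T1_{I'}\|\le C^{N+1}(N!)^{1/\rho}\ell^{-N}.$$

Choosing $N=\lfloor(\ell/eC)^\rho\rfloor$ gives the bound $C'e^{-c\ell^\rho}$. Equal or adjacent intervals are covered by $\sup\|\mu\|$. Finally,

$$B(l')/B(l)\le(1+|l-l'|)\,e^{|l-l'|^\theta},$$

and the sum over $l'$ converges because $\rho>\theta$. ∎

If $\mu$ has compact support, the lemma also applies to all $z$-derivatives of the output. Sobolev's inequality then bounds the output and its derivatives pointwise by multiples of $B(z)$.

**Step 3: the field of a non-radiating polarization.** Let $I_r=[-1-3h,1+3h]$ and $I_j=[\beta_j-3h,\beta_j+3h]$. Choose $h>0$ so small that:

* $I_r$ and all $\pm I_j$ are disjoint and lie in $(-n,n)$;
* each $\omega_j$ remains simple and isolated on $I_j$;
* the nonzero overlaps of Lemma 1 remain nonzero on the corresponding intervals.

Let $\zeta_r$ (even) and $\zeta_j$ be real admissible cutoffs. They equal one on these intervals with $3h$ replaced by $h$, and vanish outside the intervals with $3h$ replaced by $2h$. Let $\tilde\zeta_r$ (even) and $\tilde\zeta_j$ be real admissible cutoffs that equal one on the latter intervals and are supported in $I_r$ and $I_j$.

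Consider a real polarization $P$ in the core that satisfies

$$\begin{aligned}
\langle W^{\rm TE},\hat P\rangle=\langle W^{\rm TM},\hat P\rangle&=0&&(|\beta|\le1+2h),\\
\langle e_j(\beta),\hat P(\beta)\rangle&=t_j(\beta)&&(|\beta-\beta_j|\le2h).
\end{aligned}\tag{6}$$

Here $t_0=(\omega_0(\beta)-1)\hat A(\beta-\beta_0)$, and $t_j=0$ for $j\ge1$. We construct a solution of

$$(\mathcal M_{\varepsilon_0}-1)U=(P/n^2,0).\tag{7}$$

For $\beta\in I_r$, we first treat the medium as homogeneous. With $\nabla_\beta=(\partial_x,\partial_y,i\beta)$, put

$$\Pi=-\tfrac14Y_0(q|\cdot|)*\hat P,\qquad \hat E=\Pi+n^{-2}\nabla_\beta(\nabla_\beta\cdot\Pi),\qquad \hat H=-i\nabla_\beta\times\Pi.$$

Let $G^h(\beta)\hat P$ be the restriction of this field to $D$, extended by zero. By elliptic regularity, $G^h$ is bounded on $L^2(D)$. It is real-analytic in $\beta$, since $q>0$.

The kernel that gives $\hat E$ is Hermitian. At a point outside $\bar D$, each component of $\hat E$ is therefore the overlap of $\hat P$ with a solution that is regular in $D$. Solutions in other angular classes are orthogonal to $\hat P$, and those in our class are excluded by (6). The field thus vanishes outside $D$, and it solves (7) in the air-clad rod as well. In this way we avoid the singularity of the rod's Green function at the light line.

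For $\beta\ge0$, define

$$G(\beta)\hat P=\zeta_rG^h\hat P+(1-\zeta_r)(M_\beta-1)^{-1}(\hat P/n^2,0)-\sum_j\zeta_j\frac{\langle e_j,\hat P\rangle}{\omega_j-1}\Phi_j.\tag{8}$$

Extend it by $G(-\beta)F=\mathcal C\,G(\beta)\bar F$. This is smooth at $\beta=0$, because $G^h$ has the same symmetry.

The last term of (8) removes the guided poles exactly. For $|\beta|\ge2n$, the spectrum of $M_\beta$ is at distance at least one from $1$, so the $N$-th derivative of the resolvent has norm at most $N!$. Hence $G$ is admissible. Let $\mathsf G$ be its multiplier and set

$$U=(1+\mathcal C)U^++\mathsf GP,\qquad \hat U^+(\beta)=\zeta_0(\beta)\hat A(\beta-\beta_0)\Phi_0(\beta).$$

If (6) holds, the terms $j\ge1$ of (8) vanish, and the term $j=0$ cancels $\hat U^+$. What remains solves (7). The electric field of $U$ is real.

Moreover, $U^+-Ae^{i\beta_0z}\Phi_0(\beta_0)$ is obtained from $e^{i\beta_0z}A'$ by the admissible symbol

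$$\frac{\zeta_0(\beta)\Phi_0(\beta)-\Phi_0(\beta_0)}{i(\beta-\beta_0)}.$$

By Lemma 2, for any real $P$,

$$\|U-A\mathcal S\|_*\le C(\eta+\|P\|_*).\tag{9}$$

**Step 4: one real function satisfies all constraints.** Given a real field $Z$ in the core, we seek a real function $p(z)$ such that $P=pS+Z$ satisfies (6). Write $p=e^{i\beta_0z}f+\text{c.c.}$, with $\hat f$ supported in the intervals of Step 3 other than $-I_0$. For $|\beta|\le\beta_0+3h$ we have $\hat f(\pm\beta-2\beta_0)=0$, and therefore

$$\widehat{pS}(\beta)=\hat f(\beta)\,e_-+\overline{\hat f(-\beta)}\,e_+.\tag{10}$$

On $I_r$ take $\hat f=\hat a+i\hat b$, with $a(z)$ and $b(z)$ real. Then (10) becomes $2\hat a\,e^t+2\hat b\,e^z\hat z$. Since $W^{\rm TE}$ has no $z$-component, the first line of (6) is a triangular system. Its solution is

$$\hat a=-\tilde\zeta_r\frac{\langle W^{\rm TE},\hat Z\rangle}{2\langle W^{\rm TE},e^t\rangle},\qquad
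\hat b=-\tilde\zeta_r\frac{\langle W^{\rm TM},\hat Z+2\hat a\,e^t\rangle}{2\langle W^{\rm TM},e^z\hat z\rangle}.\tag{11}$$

Both $W$'s turn into their complex conjugates under $\beta\to-\beta$, so $a$ and $b$ are indeed real.

Next consider the guided modes. If $\langle e_j(\beta_j),e_-\rangle\neq0$, which holds for $j=0$, we set

$$\hat f=\tilde\zeta_j\,\frac{t_j-\langle e_j,\hat Z\rangle}{\langle e_j,e_-\rangle}\quad\text{on }I_j,\qquad \hat f=0\quad\text{on }-I_j.\tag{12}$$

Otherwise we set $\hat f=0$ on $I_j$ and, using Lemma 1(c),

$$\overline{\hat f(-\beta)}=-\tilde\zeta_j\frac{\langle e_j,\hat Z\rangle}{\langle e_j,e_+\rangle}\qquad(\beta\in I_j).$$

All conditions in (6) now hold.

The target $t_0$ is the transform of $e^{i\beta_0z}A'$ times the analytic function $(\omega_0-1)/[i(\beta-\beta_0)]$. All symbols above are therefore admissible and compactly supported. It follows that $p=p_0+\mathsf KZ$, with $\mathsf K$ real-linear and

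$$|p_0^{(N)}|\le C_N\eta B,\qquad |(\mathsf KZ)^{(N)}|\le C_N\|Z\|_*B.\tag{13}$$

**Step 5: self-consistency.** For given $Z$, let $E[Z]$ be the electric field that Step 3 assigns to $P=pS+Z$. Define, in the core,

$$\delta[Z]=p/A,\qquad \mathcal T(Z)=\delta[Z]\,\big(E[Z]-AS\big).$$

Both factors of $\mathcal T$ are affine in $Z$, with uniformly bounded linear parts. Since $B\le A$, (9) and (13) give

$$\sup|\delta[Z]|+\|E[Z]-AS\|_*\le C(\eta+\|Z\|_*).$$

On the ball $\|Z\|_*\le\eta$, the map $\mathcal T$ therefore has size at most $C\eta^2$ and Lipschitz constant at most $C\eta$. For small $\eta$ it is a contraction of this ball, and its fixed point satisfies $\|Z\|_*\le C\eta^2$.

At the fixed point,

$$P=\delta AS+\delta(E-AS)=\delta E.$$

Equation (7) is then exactly $\mathcal M_\varepsilon U=U$. The energy is finite by (9), because $A$ and $B$ are square-integrable.

To obtain (2), put $Z=0$ in (12). The symbol acting on $e^{i\beta_0z}A'$ has the value $v_g/(iK)$ at $\beta_0$. Subtracting this constant and dividing by $i(\beta-\beta_0)$ leaves an admissible symbol acting on $e^{i\beta_0z}A''$. Lemma 2, applied to this function and its derivative, gives

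$$p_0=(2v_g/K)A'\sin2\beta_0z+O(\eta^2B).$$

Since $\mathsf KZ=O(\eta^2B)$, (2) follows.

To obtain (3), note that $\int A^2\propto1/\eta$, whereas $\int A^2e^{2i\beta_0z}dz=O(1)$. Thus

$$\int\varepsilon|E|^2=2\big(1+O(\eta)\big)\int\varepsilon_0|e_+|^2\,dx\,dy\int A^2dz.$$

In a fixed ball around the origin, $F=E-S$ is $O(\eta)$ in $L^2$ and satisfies

$$-\nabla^2F-\nabla(F\cdot\nabla\ln\varepsilon)-\varepsilon F=\delta S+\nabla(S\cdot\nabla\ln\varepsilon).$$

All derivatives of $\delta$ are $O(\eta)$ by (13). Interior elliptic estimates therefore give $E(0)=2e^t(0)+O(\eta)$. Here $e^t(0)\propto(1-s)\hat x\neq0$. This proves (3) and completes the proof of Theorem 1. ∎

**Pillars of finite height.** We now fix $\eta\le\eta_0$ and allow constants to depend on it. Let $\tilde\varepsilon\ge1$ be any bounded permittivity with $|\tilde\varepsilon-\varepsilon|\le\Delta\,\tilde\varepsilon$ in the slab $|z|\le L$. It is arbitrary elsewhere, so it may describe air above the pillar and a substrate below it. We include absorption through

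$$\partial_tU=-(i\mathcal M_{\tilde\varepsilon}+\Gamma)U,\qquad \Gamma(E,H)=(\gamma E,0),\qquad 0\le\gamma(\mathbf x)\le1/Q_{\rm abs}.$$

The stored field is $U_L=\zeta_L(z)U$, normalized to one. Here $\zeta_L$ falls from one at $|z|=L-1$ to zero at $|z|=L$, with bounded slope. We define $Q$ as the frequency times the first time at which the energy fraction $|(U_L,U(t))|^2$ falls below $1/e$. For exponential decay this is the usual quality factor.

**Theorem 2.** *For $L\ge2$ and $\nu=\Delta+Ce^{-(\eta L)^\theta}$,*

$$Q\ge\frac{0.39}{\nu+Q_{\rm abs}^{-1}\sqrt{(1+\nu)/2}}.\tag{14}$$

*The volume of the stored field tends to (3) as $L\to\infty$ and $\Delta\to0$.*

*Proof.* The residual $(\mathcal M_{\tilde\varepsilon}-1)U_L$ has two parts. The first is $((\varepsilon/\tilde\varepsilon-1)E_L,0)$, with norm at most $\Delta$. The second contains $\zeta_L'$, and has norm at most $CA(L)$ by Theorem 1. The residual therefore has norm at most $\nu$.

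The involution $\sigma(E,H)=(E,-H)$ anticommutes with $\mathcal M_{\tilde\varepsilon}$. Hence

$$(U_L,\sigma U_L)=-\mathrm{Re}\,\big(\sigma U_L,(\mathcal M_{\tilde\varepsilon}-1)U_L\big)\le\nu.$$

The electric share of the energy is thus at most $(1+\nu)/2$, which gives $\|\Gamma U_L\|\le Q_{\rm abs}^{-1}\sqrt{(1+\nu)/2}$.

The evolution is a contraction. By Duhamel's formula, $\|U(t)-e^{-it}U_L\|$ is at most $t$ times the denominator of (14). Since $1-e^{-1/2}>0.39$, the bound follows. The volume converges because $U$ has finite energy. ∎

Without absorption and with $\Delta=0$, we obtain $Q\ge c\,e^{(\eta L)^\theta}$ at a bounded mode volume. A smooth profile can be approximated uniformly by a staircase. Any prescribed $Q$ is therefore also reached by a finite stack of homogeneous layers, with the same bound on $V$.

**The tails cannot be exponential.** Periodic DBRs are designed to make the field decay exponentially. The next result shows that such decay is incompatible with a lossless mode. It adapts the analyticity argument known for locally perturbed open waveguides [16].

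**Theorem 3.** *Consider an air-clad cylinder of any radius, with any bounded profile $\varepsilon(z)\ge1$. Suppose $U$ has finite energy, $\mathcal M_\varepsilon U=U$, and $e^{\kappa|z|}U$ is square-integrable over the core for some $\kappa>0$. Then $U=0$.*

*Proof.* For almost every $|\beta|<1$, the exterior field $\hat U(\cdot,\beta)$ is a square-integrable solution of the two-dimensional Helmholtz equation with real wave number. It vanishes by Rellich's theorem, and so do its tangential traces on the sidewall.

Inside the core, $\hat U$ and its curl are analytic in $|\mathrm{Im}\,\beta|<\kappa$. The traces are then analytic too, and vanish for all $\beta$. Consequently the interior field, extended by zero, solves Maxwell's equations in the unetched planar stack $\varepsilon(z)$.

Let $n_+^2=\sup\varepsilon$. In the planar stack, the part of the field with in-plane wave number above $n_+$ is itself a solution. If it were nonzero, it would satisfy

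$$\int|H|^2=\int\varepsilon^{-1}|\nabla\times H|^2\ge n_+^{-2}\int|\nabla H|^2>\int|H|^2,$$

which is impossible. The in-plane Fourier transform is entire, because the field is supported in $D$, so it vanishes identically. The remaining exterior field is a finite-energy solution in vacuum, and is therefore zero. ∎

Thus every decay exponent $\theta<1$ is attainable in a lossless pillar, and $\theta=1$ is not.

**Comparison with measured pillars.** Schneider et al. divide the loss into intrinsic leakage, sidewall loss and absorption [1]. Theorems 1 and 2 remove the first channel entirely, including diffraction by mode mismatch. In the lossless model in which the designs of [4–6] were computed, our pillars exceed any given $Q$, $Q/\sqrt V$ and $Q/V$ once they are tall enough. Unlike [8], they need no structured cladding, and the field couples to an in-plane dipole on the axis.

The absorption coefficient $\alpha=0.4\ \mathrm{cm}^{-1}$ fitted in [1] corresponds to $Q_{\rm abs}=2\pi n/(\alpha\lambda)\approx5.3\times10^5$ for our parameters. If the alloy absorbs no more than this, then (14) guarantees $Q>2.9\times10^5$ for small $\eta$ and $\nu$. This holds already at a diameter of 1.8 µm, provided the sidewalls are ideal.

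These results have three limitations.

* Roughness and surface absorption are not removed. According to the fit in [1], the sidewall term dominates at small diameters, so a real device needs better sidewalls before it can benefit.
* We have not evaluated $\eta_0$ or the constant in Theorem 2. The volume (3) does not grow with $Q$, but we do not claim that it is as small as in [1,4,5], or that the required height is practical.
* Condition (1) does not cover the 6 µm pillar of [1].

## 3. Conclusion

We have shown that a straight dielectric pillar in air can hold a fundamental dipole mode with finite volume and no radiation loss. A weak vertical grading of the composition suffices. The radiative quality factor of the truncated pillar grows without bound at fixed mode volume, and the stretched-exponential tails of the lossless mode cannot be replaced by exponential ones. Mode mismatch is therefore not a fundamental limit for QD micropillars. Equations (8), (11) and (12) define a convergent iteration for the layer profile. Determining numerically how large $\eta$ can be made would show whether the same cancellation is possible at the mode volumes of present strong-coupling experiments.
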